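\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{corollary}[definition]{\sc Corollary}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Neh}{\mathcal N}

\begin{document}

\title[Sharp stability of asymptotic profiles for fast diffusion]
{Sharp stability of asymptotic profiles\\ for fast diffusion in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast diffusion equation, stability analysis, sign-changing profiles,
non-smooth domains, \L ojasiewicz-Simon inequality}
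\subjclass[2020]{\emph{Primary}: 35K67; \emph{Secondary}: 35B35, 35B40}

\begin{abstract}
The stable asymptotic profiles of the Cauchy-Dirichlet problem for the fast
diffusion equation are completely characterized. In an arbitrary domain and
for every exponent for which the Sobolev inequality holds, the critical one
included, a profile is stable if and only if it locally minimizes the Rayleigh
quotient. In particular, all sign-changing profiles are unstable, whether
isolated or not. Moreover, a rescaled solution starting at distance $\delta$
from a stable profile stays within distance $(1+o(1))\delta$ and converges,
however degenerate the profile is. The proof rests on two refinements of the
\L ojasiewicz-Simon inequality, which are established without any regularity
of the boundary. Furthermore, in the subcritical case on bounded domains, the
asymptotic profile is shown to be unique and sign-definite for an open dense
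set of initial data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain (a non-empty connected open set) of $\R^N$, $N\ge1$.
Neither boundedness of $\Omega$ nor regularity of $\partial\Omega$ is
required. We study the Fast Diffusion Equation (FDE)
\begin{alignat}{2}
\partial_t\left(|u|^{m-2}u\right)&=\Delta u\quad&&\mbox{ in }\Omega\times(0,\infty),\label{u1}\\
u&=0&&\mbox{ on }\partial\Omega\times(0,\infty),\label{u2}\\
u|_{t=0}&=u_0&&\mbox{ in }\Omega,\label{u3}
\end{alignat}
and our only standing assumption is that
\begin{equation}\label{hypo}
2<m<\infty,\qquad
\|w\|_{L^m(\Omega)}\le C_m\|\nabla w\|_{L^2(\Omega)}
\quad\mbox{ for all }\ w\in C_c^\infty(\Omega)
\end{equation}
for some constant $C_m$. Initial data belong to the completion $H$ of
$C_c^\infty(\Omega)$ in the norm $\|w\|:=\|\nabla w\|_{L^2(\Omega)}$. By
scaling, \eqref{hypo} forces $m\le2^*:=2N/(N-2)_+$. Conversely, it holds in
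every bounded domain for every finite $m\in(2,2^*]$, and then
$H=H^1_0(\Omega)$. It also holds in every domain if $N\ge3$ and $m=2^*$.

Each solution with $u_0\ne0$ vanishes at a finite time $t_*=t_*(u_0)>0$.
Following Berryman and Holland~\cite{BH}, its shape near $t_*$ is studied
through
$$
v(x,s)=(t_*-t)^{-1/(m-2)}u(x,t),\qquad s=\log\big(t_*/(t_*-t)\big).
$$
With $\lambda:=(m-1)/(m-2)$, this function satisfies
\begin{equation}\label{v}
\partial_s\left(|v|^{m-2}v\right)=\Delta v+\lambda|v|^{m-2}v,\qquad
v(s)\in H,\qquad v(0)=v_0,
\end{equation}
where $v_0=t_*^{-1/(m-2)}u_0$ ranges over the phase set
$$
\X:=\{w\in H\colon t_*(w)=1\}.
$$
The \emph{asymptotic profiles} are the nontrivial stationary points of
\eqref{v}, that is, the elements of
$$
\Sol:=\{\phi\in H\setminus\{0\}\colon-\Delta\phi=\lambda|\phi|^{m-2}\phi\}.
$$
Each $\phi\in\Sol$ generates the solution $(1-t)_+^{1/(m-2)}\phi$ of FDE, so
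that $\Sol\subset\X$. The following notions are due to Akagi and
Kajikiya~\cite{AK13}.

\begin{definition}[Stability of asymptotic profiles]\label{D:stbl}
A profile $\phi\in\Sol$ is \emph{stable} if to every $\vep>0$ there
corresponds $\delta>0$ such that $\sup_{s\ge0}\|v(s)-\phi\|<\vep$ for all
$v_0\in\X$ with $\|v_0-\phi\|<\delta$. Otherwise it is \emph{unstable}. A
stable profile is \emph{asymptotically stable} if $v(s)\to\phi$ in $H$ as
$s\to\infty$ for all $v_0\in\X$ close to $\phi$.
\end{definition}

Stability criteria are phrased in terms of the energy, the Rayleigh quotient
and the Nehari manifold,
$$
J(w):=\frac12\|w\|^2-\frac\lambda m\|w\|_{L^m(\Omega)}^m,\qquad
R(w):=\frac{\|w\|}{\|w\|_{L^m(\Omega)}},\qquad
\Neh:=\{w\ne0\colon\langle J'(w),w\rangle=0\}.
$$
Let us recall what is known for smooth bounded domains and $m<2^*$.
In~\cite{AK13}, isolated profiles of least energy are shown to be stable, and
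a sign-changing profile is shown to be unstable provided that it is isolated
from the profiles of lower energy. The main theorem of Akagi~\cite{A16} is
that every profile of least energy is stable. More generally, it is proved
there that a sign-definite profile is stable if and only if it locally
minimizes $J$ over $\X$. The set $\X$ is defined only through the evolution,
and local minimizers over $\Neh$ are shown in~\cite[\S4]{A16} to be local
minimizers over $\X$ only when they are isolated. The stability proof
in~\cite{A16} argues by contradiction and does not relate $\delta$ to $\vep$.
It needs a smooth boundary for the \L ojasiewicz-Simon inequality of Feireisl
and Simondon~\cite{FS}, and $m<2^*$ for an $L^\infty$-estimate.

Later work has been mostly quantitative. Sharp rates of convergence to
nondegenerate profiles are obtained in~\cite{BF21,A23,AM}, and exponential
stability of nondegenerate profiles of least energy in~\cite{A23,AM}. For
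degenerate profiles, Choi, McCann and Seis~\cite{CMS} give a dichotomy of
rates, and K\"onig and Yu~\cite{KY} treat $\Omega=\R^N$, $m=2^*$. Recently
Akagi, Ikoma and Maekawa~\cite{AIM} found rates under a Morse-Bott condition.
In thin annuli they also control the prefactor by the initial discrepancy, for
nonnegative solutions known to converge to the given profile. To our
knowledge, non-isolated sign-changing profiles, non-smooth domains, and the
optimal relation between $\delta$ and $\vep$ at general degenerate profiles
have not been treated.

The present paper settles these points. Our first result characterizes
stability with no assumption other than \eqref{hypo}.

\begin{theorem}[Characterization of stable profiles]\label{T:char}
Assume \eqref{hypo}. For each $\phi\in\Sol$ the following conditions are
equivalent\/{\rm:}
\begin{enumerate}
\item[(a)] $\phi$ is stable.
\item[(b)] $\phi$ is a local minimizer of $J$ over $\X$.
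\item[(c)] $\phi$ is a local minimizer of $J$ over $\Neh$.
\item[(d)] $\phi$ is a local minimizer of $R$ in $H\setminus\{0\}$.
\end{enumerate}
They imply that $\phi$ is positive or negative. Thus every sign-changing
profile is unstable. Furthermore, $\phi$ is asymptotically stable if and only
if it is stable and isolated in $\Sol$, and this holds if and only if $\phi$
is a strict local minimizer of $J$ over $\X$.
\end{theorem}

Our second result says that one can take $\delta=(1-o(1))\vep$ in Definition
\ref{D:stbl}.

\begin{theorem}[Sharp stability estimate]\label{T:sharp}
Assume \eqref{hypo} and let $\phi\in\Sol$ be a local minimizer of $R$ {\rm
(}equivalently, a stable profile{\rm)}. Then there are $\delta_0,C>0$ and
$\alpha\in(0,1]$ such that, for every $v_0\in\X$ with
$\delta:=\|v_0-\phi\|<\delta_0$, the solution of \eqref{v} satisfies
\begin{gather}
\sup_{s\ge0}\|v(s)-\phi\|\le\delta+C\delta^{1+\alpha},\label{sharp}\\
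\int_0^\infty\left\|\partial_s\left(|v|^{m-2}v\right)(s)\right\|_{H^*}\d s\le C\delta.\label{length}
\end{gather}
Moreover, $v(s)$ converges in $H$ to a profile $\psi$, which is again a local
minimizer of $R$ and satisfies $J(\psi)=J(\phi)$.
\end{theorem}

The leading term of \eqref{sharp} is optimal, as one sees at $s=0$. We make no
claim about the best $\alpha$. Neither the kernel of the linearized operator
nor the sign of $v_0$ is restricted. If $\Omega$ is bounded and $m<2^*$, then
$R$ attains its infimum and the profiles of least energy are its minimizers.
Hence Theorem \ref{T:sharp} contains the main theorem of~\cite{A16}. At the
critical exponent the criterion becomes explicit.

\begin{corollary}[Critical exponent]\label{C:crit}
Let $N\ge3$ and $m=2^*$. Then $\phi\in\Sol$ is stable if and only if its
extension by zero has the form $A(\rho^2+|x-x_0|^2)^{-(N-2)/2}$ with $A\ne0$,
$\rho>0$ and $x_0\in\R^N$. In particular, if $\R^N\setminus\Omega$ has
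positive measure {\rm(}e.g., if $\Omega$ is bounded{\rm)}, then all profiles
are unstable.
\end{corollary}

Finally, the mechanism which destabilizes sign-changing profiles acts on the
whole of $H$. We write $w^\pm:=\max\{\pm w,0\}$.

\begin{theorem}[Generic sign-definiteness and convergence]\label{T:gen}
Assume \eqref{hypo}. Let $\mathcal O$ be the set of $u_0\in H$ such that
$u(t)$ is nonnegative or nonpositive for some $t<t_*(u_0)$.
\begin{enumerate}
\item[(i)] $\mathcal O$ is open and dense in $H$. Moreover, if $u_0$ changes
sign, then $\tau u_0^+-u_0^-\in\mathcal O$ for all $\tau>0$ with exactly one
exception.
\item[(ii)] If the embedding $H\hookrightarrow L^m(\Omega)$ is compact
{\rm(}e.g., if $\Omega$ is bounded and $m<2^*${\rm)}, then for every
$u_0\in\mathcal O$ the function $(t_*-t)^{-1/(m-2)}u(t)$ converges in $H$ to a
single sign-definite profile as $t\nearrow t_*$.
\end{enumerate}
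\end{theorem}

For nonnegative solutions in smooth domains, convergence is due to~\cite{FS}.
For sign-changing solutions it is recorded as an open problem in~\cite{A23}.
Theorem \ref{T:gen} answers it for generic data only. We do not know whether
convergence holds for all $u_0\notin\mathcal O$.

Let us describe the method and its sources. For analytic gradient flows in
finite dimensions, the equivalence of stability and local minimality is a
theorem of Absil and Kurdyka~\cite{AbK}. We pass to finite dimensions by
Simon's reduction~\cite{Simon}, using analyticity only on a subspace of the
energy space as in~\cite{FS,Chill,ENS}. For FDE this subspace is usually
defined through the distance to a smooth boundary (see~\cite{FS,JXZ}). We use
instead the functions bounded by a multiple of $\phi$. An iteration of De
Giorgi-Stampacchia type for the measure $\phi^m\,\d x$ shows that this choice
works in every domain. No $L^\infty$-estimate for solutions is needed, thanks
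to a H\"older estimate taken from~\cite[\S2]{A23}.

The \L ojasiewicz-Simon inequality bounds the length of an orbit only by
$C\delta^{2\theta}$, where $\theta\le1/2$ is its exponent, and so it does not
give \eqref{sharp}. We prove two further facts near a local minimizer. First,
an orbit has length $O(r)$ as long as it stays in the ball of radius $r$.
Second, it can move outward only at an angle $O(r^\alpha)$. The first is an
instance of the talweg argument of Kurdyka~\cite{Kur} and D'Acunto and
Kurdyka~\cite{DK}. The second is related to the estimates of the radial
derivative in~\cite{KMP}. We combine them by means of a relative entropy
similar to that of~\cite{BF21}. Sign-changing solutions are handled by
comparison and scaling, in the spirit of monotone dynamical
systems~\cite{Hirsch}. Corollary \ref{C:crit} uses the conformal test
functions of Hersch~\cite{Hersch} in the way of Frank and Lieb~\cite{FL} (see
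also~\cite{Case} for local minimizers on the sphere).

The paper is organized as follows. Section \ref{S:P} collects basic facts and
introduces a normalized flow. Section \ref{S:G} establishes the gradient
inequalities, and Section \ref{S:sharp} proves Theorem \ref{T:sharp}. Section
\ref{S:inst} deals with instability and proves Theorem \ref{T:char} and
Corollary \ref{C:crit}. Theorem \ref{T:gen} is proved in Section \ref{S:gen}.

\bigskip\noindent{\bf Notation.}
We write $(\cdot,\cdot)$ for the inner product of $H$, $\|\cdot\|_*$ for the
norm of its dual $H^*$, $\langle\cdot,\cdot\rangle$ for the duality pairing,
and $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$. Put $m':=m/(m-1)$. By
\eqref{hypo}, $H\hookrightarrow L^m$ and $L^{m'}\hookrightarrow H^*$ with norms
at most $C_m$. The Riesz isometry $G:=(-\Delta)^{-1}\colon H^*\to H$ preserves
order, by the weak maximum principle. We set
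$$
\beta(\sigma):=|\sigma|^{m-2}\sigma,\qquad
\gamma(\sigma):=|\sigma|^{(m-2)/2}\sigma,\qquad\mu_m:=4(m-1)/m^2.
$$
The letter $C$, and the constants implicit in $O(\cdot)$ and in $\asymp$
(two-sided bounds), depend only on $\Omega$, $m$ and the profile under
consideration, unless otherwise stated.

\section{Preliminaries and Lemmas}\label{S:P}

\subsection{Preliminaries}
As in~\cite{A16}, a \emph{solution} of \eqref{u1}--\eqref{u3} is a function
$u$ such that $u\in L^\infty(0,T;H)$ and $\beta(u)\in W^{1,\infty}(0,T;H^*)$
for all $T>0$, $\partial_t\beta(u)=\Delta u$ in $H^*$ for a.e.~$t$, and
$u(0)=u_0$. The following facts are standard in smooth bounded domains. A
proof under \eqref{hypo} is given in the Appendix.

\begin{proposition}[Basic properties]\label{P:basic}
For each $u_0\in H$ there is a unique solution $u$, and the following hold.
\begin{enumerate}
\item[(i)] $u$ is continuous in $L^m$, and weakly continuous and strongly
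right-continuous in $H$.
\item[(ii)] $\gamma(u)\in W^{1,2}(0,T;L^2)$ for all $T>0$, and
\begin{gather}
\frac1{m'}\frac{\d}{\d t}\|u(t)\|_m^m=-\|u(t)\|^2\quad\mbox{ for a.e. }t>0,\label{en1}\\
\frac12\|u(t_2)\|^2+\mu_m\int_{t_1}^{t_2}\|\partial_t\gamma(u)\|_2^2\,\d t
\le\frac12\|u(t_1)\|^2\quad\mbox{ for all }\ 0\le t_1<t_2.\label{en2}
\end{gather}
\item[(iii)] If $\tilde u$ is another solution, then
$\|\beta(u(t))-\beta(\tilde u(t))\|_*$ is non-increasing. If
$u_0\le\tilde u(0)$, then $u(t)\le\tilde u(t)$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

The elementary inequality
$|\sigma_1-\sigma_2|^m\le2^{m-2}(\beta(\sigma_1)-\beta(\sigma_2))(\sigma_1-\sigma_2)$
gives
\begin{equation}\label{tartar}
\|w_1-w_2\|_m^m\le2^{m-2}\|\beta(w_1)-\beta(w_2)\|_*\|w_1-w_2\|
\quad\mbox{ for }\ w_1,w_2\in H.
\end{equation}
As long as $u(t)\ne0$, \eqref{en1} reads
$\lambda\frac{\d}{\d t}\|u\|_m^{m-2}=-R(u)^2\le-C_m^{-2}$. Therefore
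\begin{equation}\label{ext}
t_*(u_0)\le\lambda C_m^2\|u_0\|_m^{m-2},\qquad
\lambda\|u(t)\|_m^{m-2}=\int_t^{t_*}R(u(t'))^2\,\d t'\quad\mbox{ for }\ t<t_*.
\end{equation}
For $k>0$ the function $ku(k^{2-m}t)$ is also a solution. Hence
$t_*(ku_0)=k^{m-2}t_*(u_0)$, and
$$
\pi(w):=t_*(w)^{-1/(m-2)}w
$$
is the only point of $\X$ on the ray through $w\ne0$. The solution of
\eqref{v} for $v_0\in\X$ is $v(s)=\e^{s/(m-2)}u(1-\e^{-s})$, where $u_0=v_0$,
and it stays in $\X$. Finally, a nonnegative profile is superharmonic, and
hence positive in $\Omega$.

\subsection{Lemmas}
We first introduce the lifetimes of the positive and the negative part of a
solution,
$$
t_+(u_0):=\inf\{t\ge0\colon u(t)\le0\},\qquad
t_-(u_0):=\inf\{t\ge0\colon u(t)\ge0\}.
$$
By continuity in $L^m$ and comparison with zero, $u(t)\le0$ if and only if
$t\ge t_+$, and $u(t)\ge0$ if and only if $t\ge t_-$. Thus
$t_*=\max\{t_+,t_-\}$, and $t_\pm(u_0)>0$ if $u_0$ changes sign. Both $t_\pm$
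are positively homogeneous of degree $m-2$. By comparison, $t_+$ is
non-decreasing and $t_-$ is non-increasing with respect to the pointwise order.

\begin{lemma}[Lifetimes]\label{L:life}
{\rm(i)} The functions $t_+$, $t_-$ and $t_*$ are continuous on $H$. In
particular, $\pi$ is continuous on $H\setminus\{0\}$.

{\rm(ii)} Let $u_0$ change sign and put $u_\tau:=\tau u_0^+-u_0^-$. Then
$$
\frac{t_+(u_{\tau'})}{t_-(u_{\tau'})}\ge\Big(\frac{\tau'}\tau\Big)^{m-2}
\frac{t_+(u_\tau)}{t_-(u_\tau)}\quad\mbox{ for }\ 0<\tau<\tau'.
$$
\end{lemma}

\begin{proof}
(i) By symmetry it suffices to treat $t_-$. Let $u_{0,n}\to u_0$ in $H$. By
Proposition \ref{P:basic} and \eqref{tartar}, the corresponding solutions
satisfy $u_n(t)\to u(t)$ in $L^m$ for each $t$. If $t>\liminf t_-(u_{0,n})$,
then $u_n(t)\ge0$ along a subsequence, and so $t\ge t_-(u_0)$. Conversely, put
$t_0:=t_-(u_0)$, so that $\|u_n(t_0)^-\|_m\to0$. Compare $u_n$ with the
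solution which equals $-u_n(t_0)^-$ at time $t_0$. By \eqref{ext},
$$
t_-(u_{0,n})\le t_0+\lambda C_m^2\|u_n(t_0)^-\|_m^{m-2}\to t_0.
$$

(ii) Since $u_{\tau'}\ge u_\tau$, we have $t_-(u_{\tau'})\le t_-(u_\tau)$.
Since also $u_{\tau'}\ge(\tau'/\tau)u_\tau$, we have
$t_+(u_{\tau'})\ge(\tau'/\tau)^{m-2}t_+(u_\tau)$.
\end{proof}

We next separate the shape of a solution from its amplitude. Fix $a>0$ and
define
$$
\Sigma:=\{w\in H\colon\|w\|_m=a\},\qquad
Q(w):=\frac{a^2}2R(w)^2-\frac\lambda2a^m\quad\mbox{ for }\ w\in H\setminus\{0\}.
$$
Then
\begin{equation}\label{Q'}
Q'(w)=\frac{a^2}{\|w\|_m^2}\Big(-\Delta w-\frac{\|w\|^2}{\|w\|_m^m}\beta(w)\Big),
\qquad\langle Q'(w),w\rangle=0.
\end{equation}
The points $\phi\in\Sol\cap\Sigma$ are exactly the points of $\Sigma$ at which
$Q$ and $Q'$ vanish. For such $\phi$ we have $\|\phi\|^2=\lambda a^m$ and
\begin{equation}\label{dist}
\frac12\|w-\phi\|^2=Q(w)+\lambda\int_\Omega\beta(\phi)(\phi-w)\,\d x
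\quad\mbox{ for }\ w\in\Sigma.
\end{equation}
Given $v_0\in\X$, we write from now on
\begin{equation}\label{cwq}
v(s)=c(s)w(s)\ \mbox{ with }\ c(s)>0,\ w(s)\in\Sigma,\qquad q(s):=Q(w(s)).
\end{equation}

\begin{lemma}[Normalized flow]\label{L:flow}
The function $q$ is non-increasing. With $\kappa:=((m-1)C_m^2a^{m-2})^{-1}$,
it holds for a.e.~$s>0$ that
\begin{equation}\label{flow}
\partial_s\beta(w)=-c^{2-m}Q'(w),\qquad
-q'\ge\kappa\|\partial_s\beta(w)\|_*\|Q'(w)\|_*.
\end{equation}
Moreover,
\begin{equation}\label{amp}
c(s)^{m-2}=1+\frac2{\lambda a^m}\int_s^\infty\e^{s-\sigma}q(\sigma)\,\d\sigma
\quad\mbox{ for all }\ s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,1)$ write $u(t)=b(t)z(t)$ with $b(t)>0$ and $z(t)\in\Sigma$. Then
$w(s)=z(t)$ and $c(s)^{m-2}=\e^sb(t)^{m-2}$ for $t=1-\e^{-s}$. By \eqref{en1},
$b$ is locally Lipschitz and
\begin{equation}\label{b'}
(m-1)a^mb^{m-2}b'=-b\|z\|^2.
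\end{equation}
Inserting $u=bz$ into \eqref{u1}, we obtain
$$
b^{m-2}\partial_t\beta(z)=\Delta z+a^{-m}\|z\|^2\beta(z)=-Q'(z),
$$
which is the first relation of \eqref{flow}.

Since $\|\gamma(z)\|_2^2=a^m$ is constant, $\partial_t\gamma(z)$ is orthogonal
to $\gamma(z)$ in $L^2$. From $\gamma(u)=b^{m/2}\gamma(z)$ and \eqref{b'} it
follows that
$$
\mu_m\|\partial_t\gamma(u)\|_2^2
=\mu_mb^m\|\partial_t\gamma(z)\|_2^2+(m-1)a^mb^{m-2}(b')^2
=\mu_mb^m\|\partial_t\gamma(z)\|_2^2-bb'\|z\|^2.
$$
The function $\|z\|^2=\|u\|^2/b^2$ is right-continuous and locally of bounded
variation. Hence \eqref{en2} and the product rule give, in the sense of
measures,
$$
\frac{\d}{\d t}Q(z)=\frac12\frac{\d}{\d t}\|z\|^2
\le-\mu_mb^{m-2}\|\partial_t\gamma(z)\|_2^2.
$$
So $Q(z)$ is non-increasing, and the inequality also holds a.e. The map
$y\mapsto|y|^{(m-2)/m}y$ is of class $C^1$ from $L^2$ into $L^{m'}$ and sends
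$\gamma(z)$ to $\beta(z)$. By the chain rule and H\"older's inequality,
$$
\|\partial_t\beta(z)\|_*\le C_m\|\partial_t\beta(z)\|_{m'}
\le C_m\frac{2(m-1)}ma^{(m-2)/2}\|\partial_t\gamma(z)\|_2.
$$
Therefore
$-\frac{\d}{\d t}Q(z)\ge\kappa b^{m-2}\|\partial_t\beta(z)\|_*^2
=\kappa\|\partial_t\beta(z)\|_*\|Q'(z)\|_*$, which is the second relation of
\eqref{flow}. Finally, \eqref{ext} becomes
$\lambda(ac(s))^{m-2}=\int_s^\infty\e^{s-\sigma}R(w(\sigma))^2\,\d\sigma$, and
$R(w)^2=\lambda a^{m-2}+2a^{-2}q$. This gives \eqref{amp}.
\end{proof}

\begin{lemma}[Length of orbits]\label{L:len}
Let $I\subset[0,\infty)$ be an interval and let $k\colon\R\to[0,\infty]$ be a
Borel function such that $k(q(s))\|Q'(w(s))\|_*\ge1$ for all $s\in I$ with
$Q'(w(s))\ne0$. Then
$$
\int_I\|\partial_s\beta(w)\|_*\,\d s\le\frac1\kappa\int_\R k(\ell)\,\d\ell.
$$
\end{lemma}

\begin{proof}
By \eqref{flow}, $\kappa\|\partial_s\beta(w)\|_*\le k(q)|q'|$ a.e.~in $I$,
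with the convention $\infty\cdot0=0$. Since $q$ is monotone, the preimage of an
open interval $U$ is an interval, over which the integral of $|q'|$ is at most
$|U|$. Hence the image of the measure $|q'|\,\d s$ under $q$ is dominated by
the Lebesgue measure on open sets, and then on Borel sets. Thus
$\int_Ik(q)|q'|\,\d s\le\int_\R k\,\d\ell$.
\end{proof}

Orbits are not known to be strongly continuous in $H$, but the usual
continuity argument remains available (cf.~\cite[\S3]{A16}).

\begin{lemma}[Continuation]\label{L:cont}
Let $\phi\in H$, $r'<r$ and $\|w(s_0)-\phi\|\le r'$. Suppose that, for every
$s_1>s_0$, the bound $\|w-\phi\|\le r$ on $[s_0,s_1)$ implies
$\|w-\phi\|\le r'$ on $[s_0,s_1)$. Then $\|w-\phi\|\le r'$ on $[s_0,\infty)$.
\end{lemma}

\begin{proof}
Let $[s_0,s_1)$ be the maximal interval of this form on which
$\|w-\phi\|\le r$. It is non-empty by right-continuity. If $s_1<\infty$, then
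weak continuity gives $\|w(s_1)-\phi\|\le r'<r$, and right-continuity
contradicts the maximality.
\end{proof}

\section{Gradient inequalities in arbitrary domains}\label{S:G}

Throughout this section $\phi\in\Sol$ is positive and $a=\|\phi\|_m$. We write
$\nabla Q:=GQ'$, so that $\|\nabla Q\|=\|Q'\|_*$.

\subsection{The \L ojasiewicz-Simon inequality}
The functional $M(w):=\|w\|_m^m/m$ is of class $C^2$ on $L^m$, and $M''$ is
H\"older continuous on bounded sets with exponent $\alpha_0:=\min\{1,m-2\}$.
Hence $Q$ is of class $C^{2,\alpha_0}$ near $\phi$ in $H$. By \eqref{Q'}, the
derivative of $\nabla Q$ at $\phi$ is the self-adjoint operator
$$
A=I-(m-1)T+(m-2)\Pi,\qquad Th:=\lambda G(\phi^{m-2}h),
$$
where $\Pi$ is the orthogonal projection of $H$ onto $\R\phi$.

The operator $T\ge0$ is compact, even if $m=2^*$ or $\Omega$ is unbounded.
Indeed, let $h_n\to0$ weakly in $H$. Then $h_n^2$ is bounded in $L^{m/2}$ and
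tends to zero in $L^1_{\rm loc}$, so it tends to zero weakly in $L^{m/2}$.
Since $\phi^{m-2}\in L^{m/(m-2)}$, we get
$(Th_n,h_n)=\lambda\int_\Omega\phi^{m-2}h_n^2\,\d x\to0$, and so $T^{1/2}$ is
compact. Consequently, $K:=\ker A$ is finite-dimensional and $A$ is an
isomorphism of $K^\perp$. Let $P$ be the orthogonal projection onto $K$. We
denote the norm of $K$ by $|\cdot|$ and introduce the Banach space
$$
Y:=\{h\in H\colon h/\phi\in L^\infty\},\qquad\|h\|_Y:=\|h\|+\|h/\phi\|_\infty.
$$
The next lemma takes the place of boundary regularity and Hopf's lemma.

\begin{lemma}[Regularity relative to $\phi$]\label{L:reg}
{\rm(i)} The map $\eta\mapsto G(\phi^{m-1}\eta)$ is bounded from $L^\infty$
into $Y$.

{\rm(ii)} If $h\in H$ and $h-(m-1)Th\in Y$, then $h\in Y$.
\end{lemma}

\begin{proof}
Assertion (i) holds because $\phi^{m-1}\in L^{m'}$, $G$ preserves order and
$\lambda G(\phi^{m-1})=\phi$.

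For (ii), put $z:=Th$ and take $L>0$ with $|h-(m-1)z|\le L\phi$. It suffices
to prove $z\in Y$. For $\ell\ge L$ set
$$
z_\ell:=(z-\ell\phi)^+\in H,\qquad\nu(\ell):=\int_{\{z>\ell\phi\}}\phi^m\,\d x
\le\ell^{-m}\|z\|_m^m.
$$
On $\{z>\ell\phi\}$ we have $h\le(m-1)z_\ell+m\ell\phi$. Since
$(\phi,z_\ell)\ge0$, it follows from H\"older's inequality that
\begin{align*}
C_m^{-2}\|z_\ell\|_m^2&\le(z-\ell\phi,z_\ell)\le(z,z_\ell)
=\lambda\int_\Omega\phi^{m-2}hz_\ell\,\d x\\
&\le\lambda(m-1)\nu(\ell)^{\frac{m-2}m}\|z_\ell\|_m^2
+\lambda m\ell\,\nu(\ell)^{\frac{m-1}m}\|z_\ell\|_m.
\end{align*}
For large $\ell$ the first term on the right is absorbed, and we obtain
$\|z_\ell\|_m^m\le C\ell^m\nu(\ell)^{m-1}$. Hence
$$
(\ell'-\ell)^m\nu(\ell')\le C\ell^m\nu(\ell)^{m-1}\quad\mbox{ for }\ \ell'>\ell.
$$
Put $\ell_j:=(2-2^{-j})\ell_0$. Then
$\nu(\ell_{j+1})\le C2^{mj}\nu(\ell_j)^{m-1}$, where $C$ is independent of $j$
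and of the large number $\ell_0$. Since $m-1>1$, this recursion gives
$\nu(\ell_j)\to0$ as soon as $\nu(\ell_0)$ is small enough, which is the case
for large $\ell_0$. Thus $z\le2\ell_0\phi$ a.e. The same argument applies to
$-h$.
\end{proof}

\begin{proposition}[Reduction]\label{P:red}
There are real analytic maps $g\colon U\to Y\cap K^\perp$ and
$f\colon U\to\R$, defined on a neighborhood $U$ of $0$ in $K$, such that
$\|g(\xi)\|\le C|\xi|^2$, $f(0)=0$, $\nabla f(0)=0$, and the following holds.
For $w\in H$ with $\|w-\phi\|\le r$ and $r$ small, write
$$
w=\phi+\xi+g(\xi)+y,\qquad\xi:=P(w-\phi),\quad y\in K^\perp.
$$
Then $|\xi|\le r$, $\|y\|\le2r$, and
\begin{align}
Q(w)&=f(\xi)+\tfrac12(Ay,y)+O(r^{\alpha_0}\|y\|^2),\label{r1}\\
\nabla Q(w)&=\nabla f(\xi)+Ay+O(r^{\alpha_0}\|y\|),\label{r2}\\
\|\nabla Q(w)\|&\asymp|\nabla f(\xi)|+\|y\|.\label{r3}
\end{align}
\end{proposition}

\begin{proof}
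For $\|h\|_Y<1$ we have
$$
\beta(\phi+h)=\phi^{m-1}(1+h/\phi)^{m-1},\qquad
\|\phi+h\|_m^m=\int_\Omega\phi^m(1+h/\phi)^m\,\d x,
$$
and the binomial series converge in $L^\infty$. By Lemma \ref{L:reg} (i) and
\eqref{Q'}, the maps $Q(\phi+\cdot)\colon Y\to\R$ and
$\nabla Q(\phi+\cdot)\colon Y\to Y$ are analytic near $0$. The derivative of
the latter at $0$ is $A|_Y$. Since the range of $\Pi$ lies in $Y$, Lemma
\ref{L:reg} (ii) shows that $Ah\in Y$ implies $h\in Y$. Hence $K\subset Y$,
$P$ is bounded on $Y$, and $A$ is an isomorphism of $Y\cap K^\perp$.

The analytic implicit function theorem in $Y$ provides $g$ with $g(0)=0$ and
$$
(I-P)\nabla Q(\phi+\xi+g(\xi))=0.
$$
Differentiation at $0$ gives $g'(0)=0$. Put $\bar w:=\phi+\xi+g(\xi)$ and
$f(\xi):=Q(\bar w)$. Since $\nabla Q(\bar w)\in K$ and $g'$ takes values in
$K^\perp$, we have $\nabla f(\xi)=\nabla Q(\bar w)$ and
$(\nabla Q(\bar w),y)=0$. Now \eqref{r1} and \eqref{r2} follow from Taylor's
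formula in $H$ on the segment from $\bar w$ to $w$, along which the derivative
of $\nabla Q$ equals $A+O(r^{\alpha_0})$. Finally, $\nabla f(\xi)$ is
orthogonal to $Ay$, and $\|Ay\|\asymp\|y\|$. This gives \eqref{r3}.
\end{proof}

By \L ojasiewicz's inequality~\cite{Loj}, $|f|^{1-\theta}\le C|\nabla f|$ near
$0$ for some $\theta\in(0,1/2]$. Since $2(1-\theta)\ge1$, \eqref{r1} and
\eqref{r3} yield the following.

\begin{proposition}[\L ojasiewicz-Simon inequality]\label{P:LS}
For every positive $\phi\in\Sol$ there are $r_0>0$ and $\theta\in(0,1/2]$ such
that
\begin{equation}\label{LS}
|Q(w)|^{1-\theta}\le C\|Q'(w)\|_*\quad\mbox{ for all }\ w\in H\ \mbox{ with }\ \|w-\phi\|\le r_0.
\end{equation}
\end{proposition}

\subsection{Two refinements at local minimizers}
Here \emph{definable} means definable in the o-minimal structure
$\R_{\rm an}$, that is, globally subanalytic. The restriction to a closed ball
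of a function analytic near that ball is definable. So is every set or map
obtained from definable ones by a first-order formula, for example by taking
suprema or minima. We use three standard facts (see~\cite[\S\S4--5]{DM}).
\begin{enumerate}
\item[(D1)] A definable subset of $\R$ is a finite union of points and
intervals. A definable family of non-empty sets has a definable selection.
\item[(D2)] Let $\zeta(r,\ell)\in\R^n$ be a definable map such that
$\zeta(r,\cdot)$ is defined on an interval for each $r$. Then there is an
integer $n_0$ independent of $r$ such that, up to finitely many points, this
interval is a union of at most $n_0$ open intervals on which all components of
$\zeta(r,\cdot)$ are $C^1$ and monotone.
\item[(D3)] A bounded definable function of $r>0$ is, for small $r$, a
convergent power series in $r^{1/p}$ for some integer $p\ge1$.
\end{enumerate}

\begin{lemma}\label{L:fd}
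Let $F$ be real analytic near $0\in\R^n$, and let $B_r$ be the closed ball of
radius $r$ centered at $0$. The constants below depend only on $F$.
\begin{enumerate}
\item[(i)] For $\ell\in F(B_r)$ put
$\sigma_r(\ell):=\min\{|\nabla F(\zeta)|\colon\zeta\in B_r,\ F(\zeta)=\ell\}$.
Then for all small $r>0$,
$$
\int_{F(B_r)}\frac{\d\ell}{\sigma_r(\ell)}\le Cr.
$$
\item[(ii)] If $F\ge F(0)=0$, then there is $\alpha_1>0$ such that
$\zeta\cdot\nabla F(\zeta)\ge-C|\zeta|^{1+\alpha_1}|\nabla F(\zeta)|$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (D1), choose a point $\zeta(r,\ell)$ attaining the minimum, definably in
$(r,\ell)$. Apply (D2) on the interval $F(B_r)$. Differentiation of
$F(\zeta(r,\ell))=\ell$ gives $1\le\sigma_r(\ell)|\partial_\ell\zeta(r,\ell)|$
outside a finite set. On each of the intervals in (D2), every component of
$\zeta$ has variation at most $2r$. Hence the integral is at most $2nn_0r$.

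(ii) Let $\vep(r)\in[0,1]$ be the supremum of
$-\zeta\cdot\nabla F(\zeta)/(r|\nabla F(\zeta)|)$ over all $\zeta$ with
$|\zeta|=r$ and $\zeta\cdot\nabla F(\zeta)<0$, with $\vep(r):=0$ if there is no
such $\zeta$. We have to show that $\vep(r)\le Cr^{\alpha_1}$. By (D1), we may
assume that $\vep(r)>0$ for all small $r$, and we may choose a definable curve
$\zeta(r)$ such that
$$
|\zeta(r)|=r,\qquad-\zeta(r)\cdot\nabla F(\zeta(r))\ge\tfrac12\vep(r)\,r\,|\nabla F(\zeta(r))|>0.
$$
By (D3), $\zeta(r)=\sum_{j\ge p}\zeta_jr^{j/p}$, whence
$|r\zeta'(r)-\zeta(r)|\le Cr^{1+1/p}$. The function $F(\zeta(r))$ is a
nonnegative power series in $r^{1/p}$ which vanishes at $r=0$. So it is
non-decreasing for small $r$, and
$$
0\le r\zeta'(r)\cdot\nabla F(\zeta(r))
\le\Big(-\frac12\vep(r)r+Cr^{1+1/p}\Big)|\nabla F(\zeta(r))|.
$$
Thus $\vep(r)\le2Cr^{1/p}$.
\end{proof}

\begin{proposition}[Refined gradient inequalities]\label{P:ref}
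Suppose that $\phi$ is a local minimizer of $R$. Then there is
$\alpha\in(0,\alpha_0]$ such that the following hold for all small $r>0$, with
$C$ independent of $r$.
\begin{enumerate}
\item[(i)] There is a Borel function $k_r\colon\R\to[0,\infty]$ such that
$\int_\R k_r\,\d\ell\le Cr$ and
$$
k_r(Q(w))\|Q'(w)\|_*\ge1\quad\mbox{ whenever }\ \|w-\phi\|\le r\ \mbox{ and }\ Q'(w)\ne0.
$$
\item[(ii)] $\langle Q'(w),w-\phi\rangle\ge-Cr^{1+\alpha}\|Q'(w)\|_*$ whenever
$\|w-\phi\|\le r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q\ge0=Q(\phi)$ near $\phi$, we have $f\ge0$ near $0$ and $A\ge0$. As $A$
is invertible on $K^\perp$, it follows that $(Ay,y)\asymp\|y\|^2$ there. Let
$\|w-\phi\|\le r$ and decompose $w$ as in Proposition \ref{P:red}.

(i) Consider the analytic function $F(\xi,\eta):=f(\xi)+\eta^2$ near the origin
of $K\times\R$. By \eqref{r1}, the number $\eta:=(Q(w)-f(\xi))^{1/2}$ is well
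defined and $\eta\asymp\|y\|$. By \eqref{r3}, the point $\zeta:=(\xi,\eta)$
satisfies
$$
|\zeta|\le C_1r,\qquad F(\zeta)=Q(w),\qquad|\nabla F(\zeta)|\le C_2\|Q'(w)\|_*
$$
with constants $C_1,C_2$ independent of $r$ and $w$. Hence
$\sigma_{C_1r}(Q(w))\le C_2\|Q'(w)\|_*$. Take $k_r:=C_2/\sigma_{C_1r}$ on
$F(B_{C_1r})$ and $k_r:=0$ elsewhere, and apply Lemma \ref{L:fd} (i).

(ii) By \eqref{r2} and the orthogonality of $K$ and $K^\perp$,
$$
(\nabla Q(w),w-\phi)=\xi\cdot\nabla f(\xi)+(Ay,y)+O(r^{1+\alpha_0}\|y\|)
+(\nabla Q(w),g(\xi)).
$$
The first term is at least $-Cr^{1+\alpha_1}|\nabla f(\xi)|$ by Lemma
\ref{L:fd} (ii). The second is nonnegative, and the last is
$O(r^2\|\nabla Q(w)\|)$. By \eqref{r3}, the assertion holds with
$\alpha:=\min\{\alpha_0,\alpha_1\}$.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

We begin with two lemmas. The first is a variant of an argument
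in~\cite{AK13,A16}.

\begin{lemma}\label{L:sign}
If $\phi\in\Sol$ is a local minimizer of $R$, then $\phi$ is positive or
negative.
\end{lemma}

\begin{proof}
Suppose that $a_\pm:=\|\phi^\pm\|_m^m$ are both positive. Testing the equation
by $\phi^\pm$ gives $\|\phi^\pm\|^2=\lambda a_\pm$. For $0<\tau\ne1$, H\"older's
inequality is strict and yields
$$
R(\tau\phi^+-\phi^-)^2=\frac{\lambda(\tau^2a_++a_-)}{(\tau^ma_++a_-)^{2/m}}
<\lambda(a_++a_-)^{1-2/m}=R(\phi)^2.
$$
Letting $\tau\to1$, we reach a contradiction.
\end{proof}

Since the problem is invariant under $u\mapsto-u$, we assume in the rest of
this section that $\phi>0$ is a local minimizer of $R$, and we take
$a=\|\phi\|_m$. Define the relative entropy
$$
E(w):=\int_\Omega\beta(w)(w-\phi)\,\d x=a^m-\langle\beta(w),\phi\rangle
\quad\mbox{ for }\ w\in\Sigma.
$$
It is an affine function of $\beta(w)$, and so it is easily differentiated
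along the flow. Together with $Q$, it recovers the distance to $\phi$ up to an
error of higher order.

\begin{lemma}\label{L:id}
For $w\in\Sigma$ close to $\phi$, it holds that
$$
\|w-\phi\|^2=2Q(w)+2\lambda E(w)+O(\|w-\phi\|^{2+\alpha_0}).
$$
\end{lemma}

\begin{proof}
Put $h:=w-\phi$. Since $M(w)=M(\phi)$, Taylor's formula gives
$$
-\langle M'(\phi),h\rangle=\tfrac12M''(\phi)(h,h)+O(\|h\|^{2+\alpha_0}).
$$
Therefore
\begin{align*}
E(w)=\langle M'(w),h\rangle&=\langle M'(\phi),h\rangle+M''(\phi)(h,h)+O(\|h\|^{2+\alpha_0})\\
&=-\langle M'(\phi),h\rangle+O(\|h\|^{2+\alpha_0}).
\end{align*}
Since $M'(\phi)=\beta(\phi)$, the assertion follows from \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $v_0\in\X$ with $\delta=\|v_0-\phi\|$ small, and use the notation
\eqref{cwq}. Put $d:=\|w(0)-\phi\|$. Since $w(0)=av_0/\|v_0\|_m$, we have
$d\le C\delta$. If $d=0$, then $v_0=\pi(\phi)=\phi$ and there is nothing to
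prove. So let $d>0$.

\emph{Step 1: the shape.} Put $r:=2d$ and suppose that $\|w(s)-\phi\|\le r$ for
$s\in[0,s_1)$. By Proposition \ref{P:ref} (i) and Lemma \ref{L:len},
\begin{equation}\label{lenw}
\int_0^{s_1}\|\partial_s\beta(w)\|_*\,\d s\le Cr.
\end{equation}
By \eqref{flow}, \eqref{Q'} and Proposition \ref{P:ref} (ii), we have for
a.e.~$s\in(0,s_1)$
$$
\frac{\d}{\d s}E(w)=c^{2-m}\langle Q'(w),\phi\rangle
=-c^{2-m}\langle Q'(w),w-\phi\rangle\le Cr^{1+\alpha}\|\partial_s\beta(w)\|_*.
$$
Hence $E(w(s))\le E(w(0))+Cr^{2+\alpha}$. Moreover, $q(s)\le q(0)$. Applying
Lemma \ref{L:id} at the times $s$ and $0$, we obtain
$$
\|w(s)-\phi\|^2\le d^2+Cd^{2+\alpha}\quad\mbox{ for }\ s\in[0,s_1),
$$
where $C$ does not depend on $s_1$ or $v_0$. If $\delta_0$ is small, the
right-hand side is at most $2d^2<r^2$. By Lemma \ref{L:cont}, we may take
$s_1=\infty$. Thus \eqref{lenw} holds with $s_1=\infty$, and
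\begin{equation}\label{shape}
\sup_{s\ge0}\|w(s)-\phi\|\le d+Cd^{1+\alpha}.
\end{equation}

\emph{Step 2: the amplitude.} By \eqref{shape} and the local minimality of
$\phi$, we have $q(s)\ge0$ for all $s$. Also $q(0)\le Cd^2$, because $Q$ and
$Q'$ vanish at $\phi$. Since $q$ is non-increasing, \eqref{amp} shows that $c$
is non-increasing and that
\begin{equation}\label{c}
1\le c(s)^{m-2}\le1+\frac{2q(s)}{\lambda a^m}\le1+Cd^2.
\end{equation}
Hence $\|v(s)-w(s)\|\le Cd^2$ for all $s\ge0$. In particular,
$d\le\delta+C\delta^2$, and \eqref{sharp} follows from \eqref{shape}.
Furthermore,
$$
\partial_s\beta(v)=c^{m-1}\partial_s\beta(w)+(c^{m-1})'\beta(w),
$$
where $\|\beta(w)\|_*\le C_ma^{m-1}$ and the total variation of $c^{m-1}$ is
$O(d^2)$. So \eqref{length} follows from \eqref{lenw}.

\emph{Step 3: convergence.} By \eqref{lenw}, $\beta(w(s))$ converges in $H^*$
as $s\to\infty$. By \eqref{tartar}, $w(s)$ converges in $L^m$, and weakly in
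$H$, to some $\psi\in\Sigma$ with $\|\psi-\phi\|\le2d$. By \eqref{flow},
\eqref{lenw} and \eqref{c}, $\|Q'(w)\|_*$ is integrable over $(0,\infty)$.
Hence \eqref{LS} and the monotonicity of $q$ give $q(s)\to0$. Then
$$
0\le Q(\psi)\le\lim_{s\to\infty}q(s)=0,
$$
so that $\|w(s)\|\to\|\psi\|$ and $w(s)\to\psi$ strongly in $H$. By \eqref{c},
$c(s)\to1$, and thus $v(s)\to\psi$. Since $Q(\psi)=0$ and $Q\ge0$ near $\psi$,
the limit is a local minimizer of $R$ and $Q'(\psi)=0$. Hence $\psi\in\Sol$.
Finally, $\|\psi\|=\|\phi\|$ and $\|\psi\|_m=\|\phi\|_m$ give
$J(\psi)=J(\phi)$.
\end{proof}

We record a consequence of \eqref{c}. The derivative of $k\mapsto J(kw(0))$ is
$$
k\big(\lambda a^m+2q(0)-\lambda a^mk^{m-2}\big),
$$
which is nonnegative for $1\le k\le c(0)$. Therefore
\begin{equation}\label{JQ}
J(v_0)\ge J(w(0))=J(\phi)+q(0)\ge J(\phi)
\quad\mbox{ for }\ v_0\in\X\ \mbox{ with }\ \|v_0-\phi\|<\delta_0.
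\end{equation}

\section{Instability and characterization of stable profiles}\label{S:inst}

\begin{proposition}[Instability of sign-changing profiles]\label{P:sc}
Let $\phi\in\Sol$ change sign. Then arbitrarily close to $\phi$ there are
$v_0\in\X$ such that $v(s)\ge0$ for all large $s$. In particular, $\phi$ is
unstable.
\end{proposition}

\begin{proof}
The solution $(1-t)_+^{1/(m-2)}\phi$ changes sign for all $t<1$, so that
$t_+(\phi)=t_-(\phi)=1$. For $\tau>1$ put $v_0:=\pi(\tau\phi^+-\phi^-)$. By
Lemma \ref{L:life}, $v_0\to\phi$ as $\tau\searrow1$, and
$t_-(v_0)<t_+(v_0)=1$. Hence $v(s)\ge0$ for large $s$. For such $s$,
$$
\|v(s)-\phi\|\ge C_m^{-1}\|v(s)-\phi\|_m\ge C_m^{-1}\|\phi^-\|_m,
$$
and the last quantity is positive and independent of $\tau$.
\end{proof}

The next proposition extends~\cite[\S5]{A16}. Its proof uses no compactness.

\begin{proposition}[Instability of positive non-minimizers]\label{P:nm}
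If $\phi\in\Sol$ is positive and is not a local minimizer of $R$, then $\phi$
is unstable.
\end{proposition}

\begin{proof}
Take $a=\|\phi\|_m$. Choose $\vep>0$ so small that $\|v(s)-\phi\|<\vep$ implies
$c(s)\le2$ and $\|w(s)-\phi\|\le r_0$, with $r_0$ as in \eqref{LS}. Since $\pi$
is continuous and preserves $R$, there are $v_0\in\X$ arbitrarily close to
$\phi$ with $q(0)<0$. If $\phi$ were stable, one of the corresponding solutions
would satisfy $\|v(s)-\phi\|<\vep$ for all $s\ge0$. Then \eqref{flow} and
\eqref{LS} would give
$$
-q'(s)\ge\kappa2^{2-m}\|Q'(w(s))\|_*^2\ge C^{-1}|q(0)|^{2(1-\theta)}>0
\quad\mbox{ for a.e. }s>0.
$$
Since $q$ is non-increasing, it would tend to $-\infty$. This contradicts
$Q\ge-\lambda a^m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
Theorem \ref{T:sharp} gives (d)$\Rightarrow$(a), and Propositions \ref{P:sc}
and \ref{P:nm} give (a)$\Rightarrow$(d). By Lemma \ref{L:sign}, (d) implies
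that $\phi$ is positive or negative.

For $w\ne0$ a direct computation shows that
$$
\max_{k>0}J(kw)=\Theta(w):=\frac{m-2}{2m}\lambda^{-2/(m-2)}R(w)^{2m/(m-2)}.
$$
The maximum is attained at the only point of $\Neh$ on the ray through $w$, and
this point depends continuously on $w$. Since $\phi\in\Neh$, we obtain
(c)$\Leftrightarrow$(d). The implication (d)$\Rightarrow$(b) is \eqref{JQ}. If
(b) holds, the continuity of $\pi$ gives
$$
\Theta(\phi)=J(\phi)\le J(\pi(w))\le\Theta(w)
$$
for $w$ close to $\phi$, which is (d).

It remains to discuss asymptotic stability. An asymptotically stable profile
is clearly stable and isolated in $\Sol$. Next, let $\phi$ be stable and
isolated, and let $v_0\in\X$ be close to $\phi$ with $J(v_0)\le J(\phi)$. By
\eqref{JQ} and \eqref{c}, $q(0)=0$ and $v_0\in\Sigma$. So $v_0$ is a local
minimizer of $Q$ with $Q(v_0)=0$, and hence $v_0\in\Sol$. Thus $v_0=\phi$, that
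is, $\phi$ is a strict local minimizer of $J$ over $\X$. Finally, let $\phi$ be
such a strict local minimizer. Then Theorem \ref{T:sharp} applies. The limit
$\psi\in\X$ is close to $\phi$ and has the same energy, so that $\psi=\phi$.
Hence $\phi$ is asymptotically stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:crit}]
Recall the sharp Sobolev inequality~\cite{Aubin,Talenti,Lieb}: on $\R^N$,
$$
R(w)^2\ge S_N:=\tfrac14N(N-2)|\mathbb S^N|^{2/N},
$$
with equality exactly for the functions in the statement. A profile of that
form therefore minimizes $R$ and is stable.

Conversely, let $\phi$ be stable. We may assume $\phi>0$, and then $A\ge0$ by
Theorem \ref{T:char}. We use Hersch's balancing lemma~\cite{Hersch} (see
also~\cite{FL}). For every finite, absolutely continuous measure on $\R^N$, it
provides $x_0\in\R^N$ and $\rho>0$ such that the inverse stereographic
projection $\omega(x)\in\mathbb S^N\subset\R^{N+1}$ of $(x-x_0)/\rho$ has mean
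zero. We apply it to $\phi^m\,\d x$. The map $\omega$ is conformal, and
$$
\int_{\R^N}|\nabla\omega|^N\,\d x=N^{N/2}|\mathbb S^N|.
$$
Since $\omega$ is smooth and bounded with $\nabla\omega\in L^N$, multiplication
by its components $\omega_i$ is bounded on $H$. Put $h_i:=\phi\omega_i$. Then
$(\phi,h_i)=\lambda\int_\Omega\phi^m\omega_i\,\d x=0$, that is, $\Pi h_i=0$.
Moreover,
$$
\|h_i\|^2=\int_\Omega\phi^2|\nabla\omega_i|^2\,\d x+(\phi,\phi\omega_i^2)
=\int_\Omega\phi^2|\nabla\omega_i|^2\,\d x+\lambda\int_\Omega\phi^m\omega_i^2\,\d x.
$$
Summing the inequalities $(Ah_i,h_i)\ge0$ and using H\"older's inequality, we
find
$$
(m-2)\lambda\|\phi\|_m^m\le\int_\Omega\phi^2|\nabla\omega|^2\,\d x
\le N|\mathbb S^N|^{2/N}\|\phi\|_m^2.
$$
Since $m-2=4/(N-2)$, this means that
$R(\phi)^2=\lambda\|\phi\|_m^{m-2}\le S_N$. Hence the extension of $\phi$ by
zero is an extremal of the Sobolev inequality. Extremals vanish nowhere, which
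gives the last assertion.
\end{proof}

\section{Generic sign-definiteness and convergence}\label{S:gen}

\begin{proof}[Proof of Theorem \ref{T:gen}]
(i) By definition, $\mathcal O=\{u_0\in H\colon t_+(u_0)\ne t_-(u_0)\}$. This
set is open by Lemma \ref{L:life} (i), and it contains every $u_0\ne0$ which
does not change sign. Let $u_0$ change sign. By Lemma \ref{L:life}, the ratio
$t_+(u_\tau)/t_-(u_\tau)$ is continuous and strictly increasing in $\tau>0$,
with limits $0$ and $\infty$. So it equals $1$ for exactly one $\tau$. In
particular, $\mathcal O$ is dense.

(ii) After a shift in time and possibly a change of sign, it suffices to treat
a solution $v\ge0$ of \eqref{v} with $v_0\in\X$. By Lemma \ref{L:flow},
$R(v(s))$ is non-increasing, and it is bounded below by $C_m^{-1}$. Choose
$a>0$ such that $\lambda a^{m-2}=\lim_{s\to\infty}R(v(s))^2$. Then
$q(s)\searrow0$, and $c(s)\to1$ by \eqref{amp}. By \eqref{flow},
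$\|Q'(w)\|_*^2$ is integrable over $(0,\infty)$. Hence there are
$s_n\to\infty$ with $Q'(w(s_n))\to0$. By compactness, we may assume that
$w(s_n)\to\phi$ weakly in $H$ and strongly in $L^m$. Since
$\|w(s_n)\|^2\to\lambda a^m$, \eqref{Q'} shows that
$-\Delta w(s_n)\to\lambda\beta(\phi)$ strongly in $H^*$. Thus $w(s_n)\to\phi$
strongly in $H$, and $\phi\in\Sol\cap\Sigma$ is positive.

Let $r_0$ and $\theta$ be as in \eqref{LS}, and suppose that
$\|w-\phi\|\le r_0$ on an interval $[s_n,s')$. Apply Lemma \ref{L:len} with
$k(\ell):=C\ell^{\theta-1}$ for $0\le\ell\le q(s_n)$ (so that $k(0)=\infty$)
and $k:=0$ elsewhere. For $s\in[s_n,s')$ we obtain
$$
\|\beta(w(s))-\beta(\phi)\|_*\le Cq(s_n)^\theta+\|\beta(w(s_n))-\beta(\phi)\|_*=:\vep_n.
$$
By \eqref{dist} and \eqref{tartar},
$$
\|w(s)-\phi\|^2\le2q(s_n)+C\|w(s)-\phi\|_m\le2q(s_n)+C\vep_n^{1/m}.
$$
The right-hand side does not depend on $s'$ and tends to zero as $n\to\infty$.
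By Lemma \ref{L:cont}, for large $n$ this bound holds for all $s\ge s_n$. Hence
$w(s)\to\phi$, and so $v(s)\to\phi$ in $H$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{P:basic}}

On the Hilbert space $H^*$ consider the functional
$\Phi(\varrho):=\|\varrho\|_{m'}^{m'}/m'$ for $\varrho\in L^{m'}$, extended by
$+\infty$. It is proper, convex and lower semicontinuous. The inner product of
$\varrho\in L^{m'}$ and $\chi\in H^*$ is $\int_\Omega\varrho\,G\chi\,\d x$.
Hence $\chi\in\partial\Phi(\varrho)$ if and only if $\varrho=\beta(G\chi)$. In
other words, the domain of $\partial\Phi$ is $\beta(H)$ and
$\partial\Phi(\beta(u))=\{-\Delta u\}$.

By~\cite[Theorem 3.1]{Brezis}, the equation
$\varrho'+\partial\Phi(\varrho)\ni0$ with $\varrho(0)=\beta(u_0)$ has a unique
Lipschitz solution, and the distance between two solutions is non-increasing.
By the same theorem, $\varrho(t)=\beta(u(t))$ with $u(t)\in H$ for every $t$,
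the right derivative of $\varrho$ exists everywhere and equals $\Delta u(t)$,
and this derivative is right-continuous with non-increasing norm. Together with
\eqref{tartar}, this gives existence, uniqueness, (i) and the first part of
(iii). The chain rule~\cite[Lemma 3.3]{Brezis} gives \eqref{en1}.

Since $(\gamma')^2=\beta'/\mu_m$, the Cauchy-Schwarz inequality yields
$$
\mu_m(\gamma(\sigma_1)-\gamma(\sigma_2))^2\le(\beta(\sigma_1)-\beta(\sigma_2))(\sigma_1-\sigma_2).
$$
Let $D_h$ be the forward difference quotient in time with step $h>0$. Testing
$\partial_tD_h\varrho=\Delta D_hu$ by $GD_h\varrho$, we obtain
$$
\frac12\|D_h\varrho(t_2)\|_*^2+\mu_m\int_{t_1}^{t_2}\|D_h\gamma(u)\|_2^2\,\d t
\le\frac12\|D_h\varrho(t_1)\|_*^2.
$$
As $h\searrow0$, we have $\|D_h\varrho(t)\|_*\to\|u(t)\|$ for every $t$. This
proves the regularity of $\gamma(u)$ and \eqref{en2}.

Finally, let $\tau>0$ and let $u_1,\tilde u_1\in H$ solve
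$\beta(u_1)-\tau\Delta u_1=\beta(u_0)$ and
$\beta(\tilde u_1)-\tau\Delta\tilde u_1=\beta(\tilde u_0)$, where
$u_0\le\tilde u_0$. Testing the difference by $(u_1-\tilde u_1)^+$ gives
$u_1\le\tilde u_1$. Thus the resolvents of $\partial\Phi$ preserve order. By
the exponential formula~\cite[Corollary 4.4]{Brezis}, so does the flow. \qed

\begin{thebibliography}{99}

\bibitem{AbK} P.-A. Absil and K. Kurdyka, On the stable equilibrium points of
gradient systems, Systems Control Lett. {\bf 55} (2006), 573--577.

\bibitem{A16} G. Akagi, Stability of non-isolated asymptotic profiles for fast
diffusion, Comm. Math. Phys. {\bf 345} (2016), 77--100; arXiv:1507.00795.

\bibitem{A23} G. Akagi, Rates of convergence to non-degenerate asymptotic
profiles for fast diffusion via energy methods, Arch. Ration. Mech. Anal. {\bf
247} (2023), Paper No.~23; arXiv:2109.03960.

\bibitem{AIM} G. Akagi, N. Ikoma and Y. Maekawa, Optimal rate of convergence to
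nonradial asymptotic profiles for fast diffusion in thin annuli,
arXiv:2611.39380.

\bibitem{AK13} G. Akagi and R. Kajikiya, Stability analysis of asymptotic
profiles for sign-changing solutions to fast diffusion equations, Manuscripta
Math. {\bf 141} (2013), 559--587.

\bibitem{AM} G. Akagi and Y. Maekawa, Optimal rate of convergence to
nondegenerate asymptotic profiles for fast diffusion in domains,
arXiv:2312.01685.

\bibitem{Aubin} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de
Sobolev, J. Differential Geom. {\bf 11} (1976), 573--598.

\bibitem{BH} J.G. Berryman and C.J. Holland, Stability of the separable
solution for fast diffusion, Arch. Rational Mech. Anal. {\bf 74} (1980),
379--388.

\bibitem{BF21} M. Bonforte and A. Figalli, Sharp extinction rates for fast
diffusion equations on generic bounded domains, Comm. Pure Appl. Math. {\bf 74}
(2021), 744--789.

\bibitem{Brezis} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et
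semi-groupes de contractions dans les espaces de Hilbert}, North-Holland,
Amsterdam, 1973.

\bibitem{Case} J.S. Case, The Frank-Lieb approach to sharp Sobolev
inequalities, arXiv:1910.14468.

\bibitem{Chill} R. Chill, On the \L ojasiewicz-Simon gradient inequality, J.
Funct. Anal. {\bf 201} (2003), 572--601.

\bibitem{CMS} B. Choi, R.J. McCann and C. Seis, Asymptotics near extinction for
nonlinear fast diffusion on a bounded domain, Arch. Ration. Mech. Anal. {\bf
247} (2023), Paper No.~16.

\bibitem{DK} D. D'Acunto and K. Kurdyka, Bounds for gradient trajectories and
geodesic diameter of real algebraic sets, Bull. London Math. Soc. {\bf 38}
(2006), 951--965.

\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal
structures, Duke Math. J. {\bf 84} (1996), 497--540.

\bibitem{ENS} M. Engelstein, R. Neumayer and L. Spolaor, Quantitative stability
for minimizing Yamabe metrics, Trans. Amer. Math. Soc. Ser. B {\bf 9} (2022),
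395--414.

\bibitem{FS} E. Feireisl and F. Simondon, Convergence for semilinear degenerate
parabolic equations in several space dimensions, J. Dynam. Differential
Equations {\bf 12} (2000), 647--673.

\bibitem{FL} R.L. Frank and E.H. Lieb, A new, rearrangement-free proof of the
sharp Hardy-Littlewood-Sobolev inequality, Oper. Theory Adv. Appl. {\bf 219},
Birkh\"auser, Basel, 2012, 55--67.

\bibitem{Hersch} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A {\bf 270}
(1970), 1645--1648.

\bibitem{Hirsch} M.W. Hirsch, Stability and convergence in strongly monotone
dynamical systems, J. Reine Angew. Math. {\bf 383} (1988), 1--53.

\bibitem{JXZ} T. Jin, J. Xiong and N. Zhou, \L ojasiewicz-Simon inequalities
near bubbling configurations for the Yamabe functional on bounded domains,
arXiv:2608.30173.

\bibitem{KY} T. K\"onig and M. Yu, Sharp extinction rates for positive
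solutions of fast diffusion equations, preprint, 2024.

\bibitem{Kur} K. Kurdyka, On gradients of functions definable in o-minimal
structures, Ann. Inst. Fourier {\bf 48} (1998), 769--783.

\bibitem{KMP} K. Kurdyka, T. Mostowski and A. Parusi\'nski, Proof of the
gradient conjecture of R.~Thom, Ann. of Math. {\bf 152} (2000), 763--792.

\bibitem{Lieb} E.H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and
related inequalities, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{Loj} S. \L ojasiewicz, Une propri\'et\'e topologique des
sous-ensembles analytiques r\'eels, in \emph{Les \'equations aux d\'eriv\'ees
partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems, Ann. of Math. {\bf 118}
(1983), 525--571.

\bibitem{Talenti} G. Talenti, Best constant in Sobolev inequality, Ann. Mat.
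Pura Appl. {\bf 110} (1976), 353--372.

\end{thebibliography}

\end{document}
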